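# The 𝒰-Bubble Model via Heights: Short Proofs for Mixed Unit Interval Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mixed unit interval graphs are represented by intervals of length one, each end of which may be open or closed. Kratochvíl, Masařík, and Novotná proved that these are exactly the graphs with a 𝒰-bubble model, and that the model can be built from the intervals in linear time. We give a short proof of their theorem. We subtract from each left end the index of its column and call the result the height. Heights already satisfy the adjacency rule of the model, and one insertion rule turns them into rows. We also reprove the two applications of the model, the subexponential algorithm for MaxCut and the bounds on clique-width, by counting neighborhoods along a vertex ordering.

## 1 Introduction

An *interval graph* has one interval of the real line for each vertex, and two vertices are adjacent when their intervals intersect. Requiring all intervals to be closed and of length one gives the *unit interval graphs*. If the length is one but each end may be open or closed, we obtain the *mixed unit interval graphs*. This class is larger; for instance, it contains the claw $K_{1,3}$.

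Heggernes, Meister, and Papadopoulos [8] described unit interval graphs by the *bubble model*, an array in which the positions of two vertices decide their adjacency. Lozin's canonical partition [10] is a related description. Kratochvíl, Masařík, and Novotná [9] extended the array to the mixed case. Their main theorem is the following.

**Theorem 1** ([9])**.** *The graphs that have a 𝒰-bubble model are exactly the mixed unit interval graphs. A mixed unit interval representation with $n$ intervals can be converted into a 𝒰-bubble model in $\mathcal O(n)$ time.*

The proof in [9], the only one we know of, maintains predecessor pointers and a path with marked arcs. It updates them by a nested case distinction and verifies the result through six auxiliary properties. We keep its greedy choice of columns and its idea of numbering rows at the end from a list built by insertions. The simplification comes from the *height* of a vertex, which is its left end minus its column index. One short lemma about heights gives both directions of the characterization, and the algorithm needs one rule and one invariant. A related device, comparing endpoints modulo a common unit, was used by Ganian et al. [6] to bound the clique-width of certain interval graphs.

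The first application of the model concerns MaxCut. This problem is NP-complete on interval graphs [1], and its complexity on unit interval graphs is still reported as open [2]. Parameterized algorithms based on bubble models were given by Boyacı, Ekim, and Shalom [4].

**Theorem 2** ([9])**.** *A maximum cut of a mixed unit interval graph on $n$ vertices can be found in time $2^{\mathcal O(\sqrt n\log n)}=2^{\tilde{\mathcal O}(\sqrt n)}$.*

**Corollary 3.** *Given a 𝒰-bubble model with $k$ columns, a maximum cut can be found in time $\mathcal O(n^{k+4})$, and in time $\mathcal O(n^5)$ if $k=2$.*

The corresponding bounds in [9] are $\mathcal O(n^{k+5})$ and $\mathcal O(n^5)$. We borrow from [9] the division into light and heavy columns, but use it only to order the vertices. This removes the guessing of cuts on border columns, the gluing lemma, and the recurrence over seven kinds of edges. What remains is the counting technique known from MaxCut on graphs of bounded clique-width [5, 13], which we prove in the form needed here.

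The second application concerns clique-width. The group number $\varphi_{\mathcal B}(G)$ is defined in Section 4.

**Theorem 4.** *If $\mathcal B$ is a 𝒰-bubble model of $G$, then*
$$\operatorname{cwd}(G)\le\min\{2\alpha(G)+3,\ \varphi_{\mathcal B}(G)+2,\ 4\sqrt n+2\}\le\omega(G)+1 .$$
*An expression meeting this bound can be constructed in $\mathcal O(n+m)$ time when $\mathcal B$ is given. From $G$ alone, a model and such an expression can be constructed in $\mathcal O(n^2)$ time.*

Apart from the term $4\sqrt n+2$, which comes out of our proof of Theorem 2, this is the clique-width theorem of [9].

### 1.1 Preliminaries and Notation

Graphs are finite, simple, and nonempty. For $G=(V,E)$ we write $n=|V|$ and $m=|E|$. The neighborhood of $v$ is $N(v)$, and $\alpha(G)$ and $\omega(G)$ are the independence and clique numbers.

The left end of the interval of $v$ is $\ell(v)$. The *type* of $v$ records whether $v$ is *left-closed* and whether it is *right-closed*, that is, which of its ends the interval contains.

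As in the linear-time construction of [9], a representation is given with its intervals sorted by left ends, and a model is output without listing its empty bubbles. The first convention is necessary for algebraic computation trees. A model tells us in linear time whether the intervals are pairwise disjoint, and on unsorted input this test takes $\Omega(n\log n)$ steps [3].

We rely on one external result. It is needed only when the input is a graph without a representation, and it plays no part in Theorem 1.

**Theorem 5** (Talon and Kratochvíl [12], building on Shuchat et al. [11])**.** *Given a mixed unit interval graph, a mixed unit interval representation of it can be computed in $\mathcal O(n^2)$ time.*

## 2 Bubble model for mixed unit interval graphs

### 2.1 Definition of bubble model

We restate the definitions of [9] in terms of the coordinates of a vertex.

**Definition 1.** Let every $v\in V$ have a type and a *column* $\operatorname{col}(v)\in\{1,\dots,k\}$. For a function $h\colon V\to\mathbb R$, let $G_h$ be the graph on $V$ in which distinct vertices $u,v$ with $\operatorname{col}(u)\le\operatorname{col}(v)$ are adjacent exactly when

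- **(a)** $\operatorname{col}(v)=\operatorname{col}(u)$, or
- **(b)** $\operatorname{col}(v)=\operatorname{col}(u)+1$ and $h(u)>h(v)$, or
- **(c)** $\operatorname{col}(v)=\operatorname{col}(u)+1$, $h(u)=h(v)$, $u$ is right-closed, and $v$ is left-closed.

A *𝒰-bubble structure* $\mathcal B$ gives each vertex a type, a column, and a positive integer $\operatorname{row}(v)$. Its graph is $G(\mathcal B):=G_{\operatorname{row}}$. Rows are numbered from top to bottom.

We write $C_j$ for the set of vertices in column $j$, with $C_0=C_{k+1}=\emptyset$. The *bubble* $B_{i,j}$ consists of the vertices in row $i$ and column $j$, and the types divide it into four *quadrants*. Its left-closed vertices form $B_{i,j}^{+*}$ and its right-closed vertices form $B_{i,j}^{*+}$. Column $j$ is stored as a sequence of bubbles $B_{1,j},\dots,B_{r_j,j}$, and $\operatorname{top}(j)$ is its first occupied row.

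**Definition 2.** A 𝒰-bubble structure $\mathcal B$ is a *𝒰-bubble model* of $G$ if

- **(i)** $G(\mathcal B)=G$, up to renaming the vertices;
- **(ii)** no row and no column is empty;
- **(iii)** $B_{r_j,j}\ne\emptyset$ for every $j$;
- **(iv)** $1=\operatorname{top}(1)\le\operatorname{top}(2)\le\dots\le\operatorname{top}(k)$.

### 2.2 Construction of 𝒰-bubble model

Given intervals and columns, define the *height* of a vertex by
$$h(v):=\ell(v)-\operatorname{col}(v).$$

**Lemma 6.** *Let every vertex have a unit interval of its type. Suppose that reals $t_1,\dots,t_k$ satisfy $t_{j+1}\ge t_j+1$ for $j<k$, and that $\ell(v)\in[t_j,t_j+1)$ for every $v\in C_j$. Then the intersection graph of the intervals is $G_h$.*

*Proof.* Take $u\in C_j$ and $v\in C_{j'}$ with $j\le j'$, and put $d=\ell(v)-\ell(u)$. If $j'=j$, then $|d|<1$ and the intervals meet. If $j'\ge j+2$, then $d>1$ and they do not. If $j'=j+1$, then $d>0$ and
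$$d=1+h(v)-h(u).$$
The intervals meet exactly when $d<1$, or when $d=1$, $u$ is right-closed, and $v$ is left-closed. These are rules (b) and (c). ∎

So the heights, replaced by their ranks, could serve as rows. Computing the ranks would require sorting. But Definition 1 only compares heights in consecutive columns, so it is enough to merge each column with the previous one.

### 2.3 Algorithm

The input is a representation of $G$. Every vertex keeps the type of its interval.

**Columns.** Let $t_1$ be the smallest left end. Let $t_{j+1}$ be the smallest left end that is at least $t_j+1$, as long as there is one. Put $C_j=\{v: t_j\le\ell(v)<t_j+1\}$.

These sets partition $V$ and satisfy the assumptions of Lemma 6. Each is already sorted by height. The smallest height in $C_j$ is $t_j-j$, and
$$t_1-1\le t_2-2\le\dots\le t_k-k. \tag{1}$$

**Rows.** Keep the rows in a linked list, which starts as one row holding the first vertex of $C_1$. For $j=1,\dots,k$, merge $C_{j-1}$ and $C_j$ into a sequence $L_j$ sorted by height, with $C_{j-1}$ going first in ties. Place the unplaced vertices $v$ of $C_j$ in the order of $L_j$ by the following rule.

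> Let $u$ be the vertex just before $v$ in $L_j$. If $h(u)=h(v)$, add $v$ to the row of $u$. Otherwise, put $v$ into a new row directly below the row of $u$.

At the end, number the rows $1,2,\dots$ along the list, and let $r_j$ be the last occupied row of column $j$.

The first vertex of $L_j$ is always placed beforehand: for $j=1$ it is the initial vertex, and for $j>1$ it belongs to $C_{j-1}$ by (1). Hence $u$ exists, and it is placed before $v$.

*Example.* Let $a,b,c,d,e,f,g$ have left ends $1,\ 1.5,\ 2.2,\ 2.5,\ 2.9,\ 3.2,\ 3.7$. The columns are $ab$, $cde$, $fg$, with heights $(0,0.5)$, $(0.2,0.5,0.9)$, $(0.2,0.7)$. Thus $L_2=acbde$ and $L_3=cfdge$. After the three rounds, the list of rows is successively
$$a\mid b,\qquad a\mid c\mid bd\mid e,\qquad a\mid cf\mid bd\mid g\mid e.$$

### 2.4 Correctness

**Lemma 7.** *At all times, the rows of two placed vertices from the same or consecutive columns compare ($<$, $=$, or $>$) in the same way as their heights.*

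*Proof.* An insertion does not change the relative position of existing rows. By induction, it suffices to compare a newly placed $v\in C_j$ with each placed $x\in C_{j-1}\cup C_j$. Let $u$ be as in the rule. The claim already holds for $u$ and $x$.

If $h(u)=h(v)$, then $v$ has the row and the height of $u$, and we are done. Suppose that $h(u)<h(v)$.

- If $x$ precedes $v$ in $L_j$, then $h(x)\le h(u)<h(v)$. So $x$ lies in or above the row of $u$, and hence above the new row.
- If $x$ follows $v$ in $L_j$, then $x\in C_{j-1}$, because $x$ is already placed. The tie-breaking gives $h(x)>h(v)>h(u)$. So $x$ lies below the row of $u$, and hence also below the new row. ∎

### 2.5 Proof of Theorem 1

*Proof of Theorem 1.* Let $\mathcal B$ be a model of $G$ with $r$ rows. Give each vertex $v$ the unit interval of its type with left end $\operatorname{col}(v)+(\operatorname{row}(v)-1)/r$. Lemma 6 applies with $t_j=j$, and the heights compare as the rows do. Hence the intervals represent $G$.

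Conversely, run the algorithm on a representation of $G$. Lemmas 6 and 7 give $G=G_h=G_{\operatorname{row}}$, which is (i). Conditions (ii) and (iii) hold by construction. No row is ever inserted above the initial one, so $\operatorname{top}(1)=1$. By Lemma 7, $\operatorname{top}(j)$ is the row of a vertex of smallest height in $C_j$. Thus (1) and Lemma 7 give the rest of (iv).

One scan finds the columns, each column takes part in at most two merges, and each vertex is placed in constant time. Together with the final numbering, this takes $\mathcal O(n)$ time. ∎

## 3 Maximum cardinality cut

### 3.1 Notation

We identify a cut with one of its sides $S\subseteq V$. Its *size* is the number of edges between $S$ and $V\setminus S$.

For $P\subseteq V$, two vertices of $P$ are in the same *class of $P$* if they have the same neighbors outside $P$. The *width* of an ordering $v_1,\dots,v_n$ of $V$ is the largest number of classes of a prefix $P_i=\{v_1,\dots,v_i\}$. This is the measure behind Gurski's neighbourhood-width [7].

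### 3.2 Subexponential algorithm in mixed unit interval graphs

We first show that an ordering of small width suffices in any graph. Then we read such an ordering off the model.

**Lemma 8.** *Given an ordering of width at most $w$, a maximum cut can be found in time $\mathcal O((n+1)^{w+2})$.*

*Proof.* For $S\subseteq P_i$, let the *value* of $S$ be its size as a cut of $G[P_i]$. Let its *profile* be the vector $(|N(x)\cap S|)_{x\notin P_i}$. The profile is determined by how many vertices $S$ has in each class of $P_i$, so there are at most $(n+1)^w$ profiles.

Extend $S$ by a set $T\subseteq V\setminus P_i$. A vertex $x\notin P_i$ has $|N(x)\cap P_i|-|N(x)\cap S|$ cut edges to $P_i$ if $x\in T$, and $|N(x)\cap S|$ otherwise. Therefore the size of $S\cup T$ is the value of $S$ plus a number that depends only on $T$ and the profile of $S$. In particular, if $S$ extends to a maximum cut, then so does every set with the same profile and at least the same value.

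Start with $\mathcal F_0=\{\emptyset\}$. To obtain $\mathcal F_i$, take the candidates $S$ and $S\cup\{v_i\}$ for all $S\in\mathcal F_{i-1}$, and keep one of largest value for each profile. By induction, every $\mathcal F_i$ contains a set that extends to a maximum cut. So the only member of $\mathcal F_n$ is a maximum cut.

Each of the $n$ steps has at most $2(n+1)^w$ candidates. Updating their values and profiles, and grouping them by radix sort, takes $\mathcal O((n+1)^{w+1})$ time. ∎

The *row order* of a 𝒰-bubble structure sorts the vertices by row and then by column, breaking the remaining ties arbitrarily.

**Lemma 9.** *Let $P$ be a prefix of the row order of a 𝒰-bubble structure with $k$ columns. Every column meets at most two classes of $P$. Moreover, the row order has width at most $k+2$, and at most $3$ if $k=2$.*

*Proof.* Let the last vertex of $P$ lie in $B_{i,j}$, and take $u\in P\cap C_c$. Every $x\notin P$ comes after $u$, so $\operatorname{row}(x)\ge\operatorname{row}(u)$, with strict inequality if $x\in C_{c-1}$. Hence $u$ is adjacent to all of $(C_{c-1}\cup C_c)\setminus P$.

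Any further neighbor $x\notin P$ lies in $C_{c+1}$ and arises from rule (c). The common row of $u$ and $x$ must then be $i$, and $c\le j\le c+1\le k$. So the further neighbors of $u$ form the set $B^{+*}_{i,c+1}\setminus P$ if $u\in B^{*+}_{i,c}$, and there are none otherwise. Thus $C_c$ meets at most two classes, and it can meet two only if $c\in\{j-1,j\}$ and $c<k$. ∎

**Lemma 10.** *From a 𝒰-bubble model, an ordering of width at most $4\sqrt n+1$ can be computed in $\mathcal O(n)$ time.*

*Proof.* Call a column *light* if it has at most $\sqrt n$ vertices, and *heavy* otherwise. There are fewer than $\sqrt n$ heavy columns. Cut the sequence of columns after every light column, and call the pieces *blocks*. List the blocks from left to right, each in its row order. Radix sort does this in linear time.

Let $P$ be a prefix that ends in the block $K=C_a\cup\dots\cup C_b$. It contains all earlier blocks and avoids all later ones. Its vertices are of three kinds.

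- Vertices in columns before $C_{a-1}$ have no neighbors outside $P$. They lie in one class.
- Vertices in $C_{a-1}$, and in $C_b$ if $C_b$ is light, number at most $2\sqrt n$.
- All others lie in heavy columns of $K$. No block ends with a heavy column except possibly the last, so their neighbors outside $P$ all lie in $K$. By Lemma 9 applied to $K$, they lie in at most $2\sqrt n$ classes.

In total, $P$ has at most $4\sqrt n+1$ classes. ∎

*Proof of Theorem 2.* Compute a model by Theorems 5 and 1. Lemmas 10 and 8 give a maximum cut in time $\mathcal O((n+1)^{4\sqrt n+3})$. ∎

*Proof of Corollary 3.* Apply Lemma 8 to the row order, whose width is bounded in Lemma 9. ∎

## 4 Clique-width of mixed unit interval graphs

A *$t$-expression* builds a graph using $t$ labels and four operations: creating a labeled vertex, taking a disjoint union, renaming a label, and adding all edges between two different labels. The *clique-width* $\operatorname{cwd}(G)$ is the least $t$ for which $G$ has a $t$-expression.

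The bound in the next lemma is known [7]. We include a proof because we also need the running time.

**Lemma 11.** *Given a graph and an ordering of width at most $w$, a $(w+1)$-expression can be constructed in $\mathcal O(n+m)$ time.*

*Proof.* We build $G[P_i]$ with one label for each class of $P_i$. Every class of $P_{i-1}$ is contained in a class of $P_i$, and $v_i$ is adjacent to all or none of its vertices. So step $i$ creates $v_i$ with a free label, joins it to the adjacent classes, and merges labels to obtain the classes of $P_i$.

To find these operations, first run through $i=n,\dots,1$. The classes of $P_{i-1}$ arise from those of $P_i$ by deleting $v_i$ and splitting each class according to $N(v_i)$. With classes stored as doubly linked lists, this takes $\mathcal O(1+\deg v_i)$ time and reveals the joins and merges of step $i$. A forward pass then writes the expression, keeping the free labels on a stack. ∎

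We recall the group number from [9]. Two vertices are in the same *group* if they lie in the same column and have the same neighbors in the next column. For $v\in B_{i,j}$, let $D$ consist of the vertices of $C_{j-1}$ below row $i$ and those of $C_j$ above row $i$. Put
$$Q_1=D\cup B^{*+}_{i,j-1}\cup B^{+*}_{i,j},\qquad Q_2=D\cup B_{i,j}.$$
Let $g(v)$ be the larger of the numbers of groups meeting $N(v)\cap Q_1$ and $N(v)\cap Q_2$, and let $\varphi_{\mathcal B}(G)=\max_v g(v)$. Both $Q_1$ and $Q_2$ are cliques by rules (a)–(c). Hence
$$\varphi_{\mathcal B}(G)\le\omega(G)-1.\tag{2}$$

The *column order* sorts the vertices by column and then by row, with left-closed vertices first in each bubble. Both this order and the row order are used for clique-width in [8, 9].

**Lemma 12.** *The column order has width at most $\varphi_{\mathcal B}(G)+1$.*

*Proof.* The prefix $V$ has one class. Let $P\ne V$ be a prefix, and let $v\in B_{i,j}$ be the next vertex. Put $Q=Q_1$ if $v$ is left-closed, and $Q=Q_2$ otherwise. We claim that every $u\in P$ with a neighbor $x\notin P$ belongs to $N(v)\cap Q$.

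For $u\in C_j$ this follows from the order. Otherwise $u\in C_{j-1}$, $x\in C_j$, and $\operatorname{row}(u)\ge\operatorname{row}(x)\ge i$. If $\operatorname{row}(u)>i$, then $u\in N(v)\cap D$. If $\operatorname{row}(u)=i$, then $u\in B^{*+}_{i,j-1}$ and $x\in B^{+*}_{i,j}$. As $v$ does not come after $x$, it is left-closed too, and $u\in N(v)\cap Q_1$. This proves the claim.

Two vertices of $P$ from the same group lie in the same class, since the column before theirs is contained in $P$. So $P$ has at most $g(v)$ classes with a neighbor outside $P$, and at most one other class. ∎

*Proof of Theorem 4.* One vertex from each odd column gives an independent set, so $\mathcal B$ has $k\le2\alpha(G)$ columns. Compute the orderings of Lemmas 9, 10, and 12 by radix sort. Apply Lemma 11 to each and keep the expression with the fewest labels. This proves the first inequality and the bound $\mathcal O(n+m)$. The second inequality follows from (2). If no model is given, Theorems 5 and 1 supply one in $\mathcal O(n^2)$ time. ∎

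## 5 Conclusion

A 𝒰-bubble model is an interval representation in which column $j$ has been shifted left by $j$ and only the comparisons between consecutive columns have been kept. Its algorithmic applications rest on three vertex orderings of small width.

These arguments do not settle the complexity of MaxCut on unit interval graphs. A more modest question is whether the running time in Theorem 2 can be reduced to $2^{\mathcal O(\sqrt n)}$.
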